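\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Vthree}{\mathcal{V}_3}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\CSP}{\operatorname{CSP}}

\title{On relational width and congruence distributivity:\\ a short proof for $CD(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An algebra belongs to $CD(3)$ if it has a sequence of J\'onsson
terms with just two terms between the initial and final projections. Kiss and
Valeriote proved that the constraint languages arising from finite algebras in
this class have bounded relational width, and gave explicit bounds.

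We give a short, self-contained proof of their theorem, with the bound $3$ in
all cases. We show that every finite algebra whose basic operations are two
such terms has an element at which relations decompose as they do under a
majority operation. Assigning such an element to a variable preserves
$(2,3)$-minimality, whatever the arities of the constraints, so a solution can
be built one variable at a time.
\end{abstract}

\section{Introduction}

The Constraint Satisfaction Problem (CSP) asks whether some variables can be
given values that meet a list of constraints. Its complexity depends on the
constraint language, that is, on the relations from which the constraints may
be formed. Feder and Vardi \cite{FV} conjectured that a finite language over a
finite domain always yields a problem that is in {\bf P} or is
{\bf NP}-complete. Bulatov \cite{BulDich} and Zhuk \cite{ZhukDich} proved
this by studying the algebra of operations that preserve the language, an
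approach developed in \cite{BJK}.

Many tractable languages owe their tractability to having bounded width, which
means that checking local consistency is enough to decide their instances.
The classical examples include the languages preserved by a majority
operation \cite{FV,JCC}. Algebras with a majority term form the class $CD(2)$
in J\'onsson's hierarchy of congruence distributive varieties. Kiss and
Valeriote \cite[Theorem~4.1]{KV} dealt with the next class. They showed that
a language invariant under a finite algebra $\m A$ in $CD(3)$ has relational
width $|A|^2$, and has relational width $k$ if $k\ge 3$ bounds its arities.

Bounded width was later established for $CD(4)$ by Carvalho, Dalmau,
Markovi\'c and Mar\'oti \cite{CDMM}, and for all congruence distributive
varieties by Barto and Kozik \cite{BKCD}. The languages of bounded width have
since been characterized \cite{BK,BulGraphs}, and Barto \cite{Barto} showed
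that $(2,3)$-minimality suffices for all of them. Other proofs and
expositions can be found in \cite{Kozik,ZhukStrong,Brady,Bodirsky}. These
general results imply the theorem of Kiss and Valeriote, but they depend on a
substantial theory of absorption, of strong subalgebras or of coloured edges.

In this paper we prove the theorem of Kiss and Valeriote directly from the
J\'onsson identities, in the stronger $(2,3)$-minimal form
(Theorem~\ref{main}). That form is a special case of Barto's theorem, so our
contribution is the proof. The arguments in \cite{KV,CDMM} shrink the domains
by two kinds of reduction, one to ideals and one to congruence classes, and
must restore the consistency of the whole instance after each. We do all of
the shrinking inside a single algebra, using only ternary relations, until
one element remains. We call this element an \emph{anchor point}. Only then
do we turn to the instance, and the one reduction we need is to set a variable
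equal to an anchor point. This avoids the distance estimates, the structure
theory of subdirect products, the quotient instances and the pigeonhole
argument for long constraints that are used in \cite{KV}.

Several ingredients come from earlier work. J\'onsson ideals are due to Kiss
and Valeriote \cite{KV,Val}, and our three evaluations of J\'onsson terms are
adapted from Lemmas 3.8, 3.9 and 3.14 of \cite{KV}. The induction in
Corollary~\ref{decomp} is that of Baker and Pixley \cite{BP}, and Bulatov's
quasi-2-decomposability \cite{BulGraphs} is a related weakening of their
theorem. Attaching many copies of one variable to a constraint, as in
Lemma~\ref{fix}, is a form of the tree pattern technique of
\cite{DK,Kozik}. Descending to a point through a chain of well-behaved
subalgebras also underlies Zhuk's strong subalgebras \cite{ZhukStrong} and
the stable subalgebras in Brady's notes \cite{Brady}. What appears to be new
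is the anchor property (Definition~\ref{anchor}), which is transitive, covers
both kinds of reduction, and makes no reference to instances.

\section{Preliminaries}

For $R\subseteq\prod_{i\in S}A_i$ and $I\subseteq S$, we write $\proj_I(R)$
for the set of restrictions to $I$ of the tuples in $R$. An asterisk in a
tuple stands for some unnamed element. Thus $(a,b,*)\in R$ means that
$(a,b,z)\in R$ for some $z$. Different asterisks may stand for different
elements.

\subsection{The Constraint Satisfaction Problem}

\begin{df}
An \emph{instance} over a finite non-empty set $A$ consists of a finite
non-empty set $V$ of variables and a finite set of \emph{constraints}
$(S,R)$. Here the \emph{scope} $S$ is a non-empty subset of $V$, and the
\emph{constraint relation} $R$ is a subset of $A^S$. A \emph{solution} is a
map $V\to A$ whose restriction to $S$ lies in $R$ for every constraint
$(S,R)$.
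\end{df}

A \emph{constraint language} is a set $\Gamma$ of finitary relations on $A$.
Applying $\rho\in\Gamma$ to variables $v_1,\dots,v_m$, not necessarily
distinct, gives the constraint with scope $S=\{v_1,\dots,v_m\}$ and relation
$\{r\in A^S : (r(v_1),\dots,r(v_m))\in\rho\}$. The instances made of such
constraints form the class $\CSP(\Gamma)$. The language is \emph{globally
tractable} if $\CSP(\Gamma)$ is in {\bf P}, and \emph{tractable} if all of
its finite subsets are globally tractable.

\begin{df}
Let $1\le k\le l$. An instance is \emph{$(k,l)$-minimal} if
\begin{enumerate}
\item every set of at most $l$ variables is contained in some scope, and
\item $\proj_I(R)=\proj_I(R')$ whenever $(S,R)$ and $(S',R')$ are constraints
and $I\subseteq S\cap S'$ has at most $k$ elements.
\end{enumerate}
It is \emph{$k$-minimal} if it is $(k,k)$-minimal.
\end{df}

In particular, a $k$-minimal instance with $k\ge3$ is $(2,3)$-minimal.

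\subsection{Algebras}

We use only the basic notions of universal algebra, as found in \cite{BS}.
A \emph{tolerance} of an algebra $\m A$ is a reflexive, symmetric subuniverse
of $\m A^2$. It is \emph{proper} if it differs from $A^2$. The congruences
are the transitive tolerances.

\begin{df}
An algebra is in $CD(3)$ if it has ternary term operations $p_1,p_2$
satisfying
\begin{gather*}
p_1(x,x,y)=x,\qquad p_1(x,y,x)=x,\qquad
p_2(x,y,x)=x,\qquad p_2(x,x,y)=y,\\
p_1(x,y,y)=p_2(x,y,y).
\end{gather*}
We write $x\cdot y$ for the common value in the last identity. The variety of
all algebras $(A,p_1,p_2)$ satisfying these identities is denoted by
$\Vthree$.
\end{df}

These are the identities of J\'onsson \cite{Jon} for a sequence
$p_0,p_1,p_2,p_3$, with the projections $p_0$ and $p_3$ left out. They imply
that every one-element subset of an algebra in $\Vthree$ is a subuniverse.
Hence a relation defined from subuniverses of products and from constants,
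using conjunction and existential quantification, is again a subuniverse. We
use this fact throughout without comment.

\subsection{Algebras and the CSP}

For a finite algebra $\m A$, let $\Gamma_{\m A}$ be the language of all
subuniverses of finite powers of $\m A$. The instances in
$\CSP(\Gamma_{\m A})$ are those in which the relation of each constraint
$(S,R)$ is a subuniverse of $\m A^S$.

The \emph{$k$-minimality algorithm} (see \cite{Bul2semi,Barto}) first adds a
constraint $(I,A^I)$ for each non-empty set $I$ of at most $k$ variables. As
long as there are constraints $(S,R)$, $(S',R')$ and a set
$I\subseteq S\cap S'$ of size at most $k$ with
$\proj_I(R)\not\subseteq\proj_I(R')$, it deletes from $R$ all tuples whose
restriction to $I$ is not in $\proj_I(R')$. For fixed $k$ and $A$ it runs in
polynomial time, and it returns a $k$-minimal instance with the same
solutions as the input. Each step takes subuniverses to subuniverses, so an
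input in $\CSP(\Gamma_{\m A})$ gives an output in $\CSP(\Gamma_{\m A})$.

\begin{df}
A language $\Gamma$ has \emph{relational width $k$} if an instance in
$\CSP(\Gamma)$ has a solution exactly when the $k$-minimality algorithm
leaves all constraint relations non-empty.
\end{df}

The ``only if'' direction always holds, because the algorithm preserves
solutions. A language with relational width $k$ is globally tractable.

\section{Algebras in $CD(3)$}

All algebras in this section are finite members of $\Vthree$.

\subsection{J\'onsson ideals}

\begin{df}[\cite{KV}]
A \emph{J\'onsson ideal} of $\m A$ is a subuniverse $J$ such that
$w\cdot x\in J$ for all $w\in A$ and $x\in J$. The algebra $\m A$ is
\emph{J\'onsson trivial} if its only non-empty J\'onsson ideal is $A$.
\end{df}

\begin{lm}\label{full}
Let $\m A$ be J\'onsson trivial and let $Q$ be a subuniverse of
$\m A\times\m B$. Suppose that for all $w,x\in A$ there is $e\in B$ with
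$(w,e),(x,e)\in Q$. Then $Q=A\times\proj_2(Q)$.
\end{lm}

\begin{proof}
For $b\in\proj_2(Q)$, the set $X=\{x:(x,b)\in Q\}$ is a non-empty
subuniverse. Given $w\in A$ and $x\in X$, choose $e$ as in the hypothesis.
Then $Q$ contains
\[
p_2\bigl((w,e),(x,e),(x,b)\bigr)=(w\cdot x,\,b).
\]
So $X$ is a J\'onsson ideal, and $X=A$.
\end{proof}

\begin{cor}\label{tol}
A maximal proper tolerance $\theta$ of a J\'onsson trivial algebra $\m A$ is
a congruence.
\end{cor}

\begin{proof}
The relational product $\theta\circ\theta$ is a tolerance containing
$\theta$. If it were $A^2$, then Lemma~\ref{full} with $Q=\theta$ would give
$\theta=A^2$. Hence $\theta\circ\theta=\theta$.
\end{proof}

\subsection{Anchors}

If a ternary relation is preserved by a majority operation and contains
tuples $(c,b,*)$, $(c,*,d)$ and $(*,b,d)$, then it contains $(c,b,d)$. In
$\Vthree$ this can fail, but we will show that it holds for a well chosen
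$c$. The following definition lets us approach such an element in stages.

\begin{df}\label{anchor}
A non-empty subuniverse $K$ of $\m A$ is an \emph{anchor} of $\m A$ if the
following holds for all finite $\m B,\m D\in\Vthree$ and all subuniverses $R$
of $\m A\times\m B\times\m D$ with $\proj_1(R)=A$:
\begin{quote}
if $c\in K$ and $(c,b,*),\ (c,*,d),\ (*,b,d)\in R$, then $(c',b,d)\in R$ for
some $c'\in K$.
\end{quote}
An element $c$ is an \emph{anchor point} of $\m A$ if $\{c\}$ is an anchor.
\end{df}

\begin{lm}\label{proper}
If $|A|>1$, then $\m A$ has an anchor different from $A$.
\end{lm}

\begin{proof}
If $\m A$ has a proper non-empty J\'onsson ideal, let $K$ be one. Otherwise,
let $K$ be a class of a maximal proper tolerance $\theta$. Such a tolerance
exists because $|A|>1$, and it is a congruence by Corollary~\ref{tol}. In
both cases $K$ is a proper non-empty subuniverse. Take $R,c,b,d$ as in
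Definition~\ref{anchor}, say with
\[
(u,b,d),\ (c,b,d_0),\ (c,b_0,d)\in R .
\]

If $K$ is a J\'onsson ideal, apply $p_1$ to these three tuples. The result is
$(u\cdot c,b,d)$, and $u\cdot c\in K$, as required.

Now let $\m A$ be J\'onsson trivial, so that $K$ is the $\theta$-class of
$c$. Consider the subuniverses
\begin{align*}
\bar R&=\{(x,y,z) : (x',y,z)\in R\text{ for some $x'$ with }(x,x')\in\theta\},\\
\sigma&=\{(x,x') : (x,y,*),(x',y,*)\in\bar R\text{ for some }y\},\\
\tau&=\{(x,x') : (x,*,z),(x',*,z)\in\bar R\text{ for some }z\}.
\end{align*}
The relations $\sigma$ and $\tau$ are symmetric, and they contain $\theta$
because $\proj_1(R)=A$. So each is a tolerance, equal to $\theta$ or to
$A^2$. Both contain $(u,c)$. If either equals $\theta$, then $u\in K$ and we
take $c'=u$.

We are left with the case $\sigma=\tau=A^2$. By Lemma~\ref{full},
\begin{equation}\label{products}
\proj_{\{1,2\}}(\bar R)=A\times\proj_2(\bar R)
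\quad\text{and}\quad
\proj_{\{1,3\}}(\bar R)=A\times\proj_3(\bar R).
\end{equation}
The subuniverse $X=\{x:(x,b,d)\in\bar R\}$ contains $u$. Let $w\in A$ and
$x\in X$. By (\ref{products}) we can choose $d'$ with $(w,b,d')\in\bar R$,
and then $b'$ with $(x,b',d')\in\bar R$. It follows that $\bar R$ contains
\[
p_2\bigl((w,b,d'),(x,b',d'),(x,b,d)\bigr)=(w\cdot x,\,b,\,d).
\]
Thus $X$ is a J\'onsson ideal, and so $X=A$. In particular
$(c,b,d)\in\bar R$, which says that $(c',b,d)\in R$ for some $c'\in K$.
\end{proof}

\begin{thm}\label{point}
Every finite algebra $\m A$ in $\Vthree$ has an anchor point.
\end{thm}

\begin{proof}
The set $A$ is an anchor, so there is an anchor $K$ of least size. If
$|K|>1$, then by Lemma~\ref{proper} the subalgebra $\m K$ has an anchor
$L\subsetneq K$. We get a contradiction by showing that $L$ is an anchor of
$\m A$.

Let $R$ be as in Definition~\ref{anchor}, with $c\in L$ and
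$(c,b,*),(c,*,d),(*,b,d)\in R$. Put $R'=R\cap(K\times B\times D)$, so that
$\proj_1(R')=K$. We have $(c,b,*),(c,*,d)\in R'$ because $c\in K$, and
$(*,b,d)\in R'$ because $K$ is an anchor of $\m A$. Since $L$ is an anchor of
$\m K$, there is $c'\in L$ with $(c',b,d)\in R'\subseteq R$.
\end{proof}

\begin{cor}\label{decomp}
Let $T$ be a subuniverse of $\m A_1\times\dots\times\m A_n$, and let $t$ be a
tuple in this product that agrees on any two coordinates with some member of
$T$, where $n\ge2$. Suppose that for each $l\ge3$ we have $\proj_l(T)=A_l$
and $t(l)$ is an anchor point of $\m A_l$. Then $t\in T$.
\end{cor}

\begin{proof}
We show by induction on $|I|$ that $t|_I\in\proj_I(T)$ for every non-empty
set $I$ of coordinates. For $|I|\le2$ this is assumed. If $|I|\ge3$, choose
$l\in I$ with $l\ge3$, and split $I\setminus\{l\}$ into non-empty sets $X$
and $Y$. Regard $\proj_I(T)$ as a subuniverse of
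$\m A_l\times\prod_{i\in X}\m A_i\times\prod_{i\in Y}\m A_i$. By induction it
contains tuples
\[
(t(l),\,t|_X,\,*),\qquad (t(l),\,*,\,t|_Y),\qquad (*,\,t|_X,\,t|_Y).
\]
As $t(l)$ is an anchor point, it contains $(t(l),t|_X,t|_Y)$.
\end{proof}

\subsection{The reduction to one-element domains}

Let $P$ be a $(2,3)$-minimal instance in $\CSP(\Gamma_{\m A})$ whose
constraint relations are non-empty. For variables $i$ and $j$, possibly
equal, take a constraint $(S,R)$ with $i,j\in S$ and put
\[
A_i=\{r(i):r\in R\},\qquad E_{ij}=\{(r(i),r(j)):r\in R\}.
\]
By $(2,3)$-minimality these sets do not depend on the constraint chosen. We
call $A_i$ the \emph{domain} of $i$. It is the universe of a subalgebra
$\m A_i$ of $\m A$, and $E_{ij}$ is a subuniverse of $\m A_i\times\m A_j$
that projects onto both factors.

\begin{lm}\label{fix}
Let $v$ be a variable of $P$ and let $c$ be an anchor point of $\m A_v$. For
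each variable $i$ put $B_i=\{a:(c,a)\in E_{vi}\}$. Form $P'$ from $P$ by
replacing each constraint $(S,R)$ with $(S,R')$, where
$R'=R\cap\prod_{i\in S}B_i$. Then $P'$ is a $(2,3)$-minimal instance in
$\CSP(\Gamma_{\m A})$ with non-empty constraint relations, and the domain of
$v$ in $P'$ is $\{c\}$.
\end{lm}

\begin{proof}
Each $B_i$ is a non-empty subuniverse, and $B_v=\{c\}$. For any variables $i$
and $l$,
\begin{equation}\label{step}
\text{if $a\in B_i$, then $(a,e)\in E_{il}$ for some $e\in B_l$.}
\end{equation}
To see this, take a constraint whose scope contains $v,i,l$ and a tuple $r$
in its relation with $r(v)=c$ and $r(i)=a$, and let $e=r(l)$.

It suffices to prove that for every constraint $(S,R)$ and all $i,j\in S$,
\begin{equation}\label{goal}
\{(r(i),r(j)):r\in R'\}=E_{ij}\cap(B_i\times B_j).
\end{equation}
Indeed, the right side does not depend on the constraint, and it is non-empty
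by (\ref{step}). The inclusion from left to right is clear. For the other
one, let $(a,b)\in E_{ij}\cap(B_i\times B_j)$. Attach a separate copy of $v$
to each variable in $S$, by defining
\[
T=\bigl\{\bigl(r(i),\,r(j),\,(z_l)_{l\in S}\bigr) :
r\in R\text{ and }(z_l,r(l))\in E_{vl}\text{ for all }l\in S\bigr\}.
\]
This is a subuniverse of $\m A_i\times\m A_j\times\m A_v^S$. For any $r\in R$
suitable values $z_l$ exist and can be chosen independently of one another,
and $z_l=c$ is allowed exactly when $r(l)\in B_l$. Each coordinate $z_l$
takes every value in $A_v$, since $r(l)$ takes every value in $A_l$.

We check that $t=(a,b,c,\dots,c)$ agrees on any two coordinates with a member
of $T$.
\begin{itemize}
\item For the first two coordinates, use an $r\in R$ with $r(i)=a$ and
$r(j)=b$.
\item For the first coordinate and $z_l$, use an $r\in R$ with $r(i)=a$ and
$r(l)\in B_l$, which exists by (\ref{step}). The second coordinate and $z_l$
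are treated in the same way.
\item For $z_l$ and $z_m$, use an $r\in R$ with $r(l)\in B_l$ and
$r(m)\in B_m$, which again exists by (\ref{step}).
\end{itemize}
By Corollary~\ref{decomp}, $t\in T$. So some $r\in R$ has $r(i)=a$, $r(j)=b$
and $r(l)\in B_l$ for all $l\in S$. This proves (\ref{goal}).
\end{proof}

\section{Proof of the main result}

The last sentence of the following theorem is Theorem~4.1 of \cite{KV}.

\begin{thm}\label{main}
Let $\m A$ be a finite algebra in $CD(3)$. Every $(2,3)$-minimal instance in
$\CSP(\Gamma_{\m A})$ with non-empty constraint relations has a solution.
Consequently, every $\Gamma\subseteq\Gamma_{\m A}$ has relational width $k$
for every $k\ge3$. In particular, $\Gamma$ has relational width $k$ whenever
$k\ge3$ bounds the arities of its relations, and $\Gamma_{\m A}$ has
relational width $|A|^2$.
\end{thm}

\begin{cor}
For $\m A$ as above, $\Gamma_{\m A}$ is globally tractable, and each of its
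finite subsets is tractable and has bounded width in the sense of Feder and
Vardi.
\end{cor}

The corollary follows from the theorem and the standard fact that a finite
language has bounded relational width if and only if it has bounded width in
the sense of Feder and Vardi (see \cite{LZ,Barto}).

\begin{proof}[Proof of Theorem~\ref{main}]
Passing from $\m A$ to $(A,p_1,p_2)$ can only enlarge $\Gamma_{\m A}$, so we
may assume that $\m A\in\Vthree$. Let $P$ be a $(2,3)$-minimal instance in
$\CSP(\Gamma_{\m A})$ with non-empty constraint relations. Go through the
variables in any order. At each one, choose an anchor point of its current
domain by Theorem~\ref{point} and apply Lemma~\ref{fix}. The constraint
relations only shrink and they stay non-empty, so at the end every domain has
exactly one element. The map sending each variable to that element satisfies
all constraints of the final instance, and hence all constraints of $P$.

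For $k\ge3$, the $k$-minimality algorithm turns an instance in $\CSP(\Gamma)$
into a $(2,3)$-minimal instance in $\CSP(\Gamma_{\m A})$ with the same
solutions. If its relations are non-empty, it has a solution by the previous
paragraph. So $\Gamma$ has relational width $k$. This covers $k=|A|^2$ unless
$|A|=1$, and in that case every instance with non-empty relations has a
solution.
\end{proof}

\section{Conclusion}

The J\'onsson identities enter the proof only through idempotence and
Lemma~\ref{proper}. The rest of the argument shows that $(2,3)$-minimality
suffices in any idempotent variety whose finite members all have anchor
points, where $\m B$ and $\m D$ in Definition~\ref{anchor} now range over the
finite members of that variety.

Not every congruence distributive variety has this property. Let $\m A$ and
$\m B$ have universe $\{0,1\}$ and one $5$-ary operation, which takes the
value $0$ in $\m A$ exactly when at least three arguments are $0$, and in
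$\m B$ exactly when at least four are. In both algebras this is a near
unanimity operation, so together they generate a congruence distributive
variety \cite{Mit}. For each $c\in\{0,1\}$, the relation
$\{0,1\}^3\setminus\{(c,0,0)\}$ is a subuniverse of
$\m A\times\m B\times\m B$. Indeed, if five of its tuples yield $(*,0,0)$,
then at least three of them equal $(1-c,0,0)$, and the result is $(1-c,0,0)$.
This relation shows that $c$ is not an anchor point of $\m A$.

\medskip
\noindent{\bf Problem 1:} Characterize the idempotent varieties in which
every finite algebra has an anchor point.

\medskip
\noindent{\bf Problem 2:} Find a weakening of the anchor property that gives
a comparably short proof for $CD(n)$ with $n$ arbitrary.

\begin{thebibliography}{99}

\bibitem{BP} K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic
systems. \emph{Math. Z.}, 143:165--174, 1975.

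\bibitem{Barto} L.~Barto.
The collapse of the bounded width hierarchy.
\emph{J. Logic Comput.}, 26:923--943, 2016.

\bibitem{BKCD} L.~Barto and M.~Kozik.
Congruence distributivity implies bounded width.
\emph{SIAM J. Comput.}, 39:1531--1542, 2009.

\bibitem{BK} L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J. ACM}, 61(1), Article 3, 2014.

\bibitem{Bodirsky} M.~Bodirsky.
Graph homomorphisms and universal algebra. arXiv:2602.14243, 2026.

\bibitem{Brady} Z.~Brady.
Notes on CSPs and polymorphisms. arXiv:2210.07383, 2022.

\bibitem{Bul2semi} A.~A. Bulatov.
Combinatorial problems raised from 2-semilattices.
\emph{J. Algebra}, 298:321--339, 2006.

\bibitem{BulDich} A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. FOCS}, 2017. arXiv:1703.03021.

\bibitem{BulGraphs} A.~A. Bulatov.
Graphs of relational structures: restricted types. arXiv:2006.11713, 2020.

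\bibitem{BJK} A.~Bulatov, P.~Jeavons, and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J. Comput.}, 34:720--742, 2005.

\bibitem{BS} S.~Burris and H.~P. Sankappanavar.
\emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{CDMM} C.~Carvalho, V.~Dalmau, P.~Markovi\'c, and M.~Mar\'oti.
CD(4) has bounded width.
\emph{Algebra Universalis}, 60:293--307, 2009. arXiv:0709.1934.

\bibitem{DK} V.~Dalmau and A.~Krokhin.
Majority constraints have bounded pathwidth duality.
\emph{European J. Combin.}, 29:821--837, 2008.

\bibitem{FV} T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint
satisfaction: a study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{JCC} P.~Jeavons, D.~Cohen, and M.~C. Cooper.
Constraints, consistency and closure.
\emph{Artificial Intelligence}, 101:251--265, 1998.

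\bibitem{Jon} B.~J\'onsson.
Algebras whose congruence lattices are distributive.
\emph{Math. Scand.}, 21:110--121, 1967.

\bibitem{KV} E.~Kiss and M.~Valeriote.
On tractability and congruence distributivity.
\emph{Log. Methods Comput. Sci.}, 3(2:6):1--20, 2007. arXiv:0705.2229.

\bibitem{Kozik} M.~Kozik.
Weak consistency notions for all the CSPs of bounded width.
In \emph{Proc. LICS}, 2016. arXiv:1605.00565.

\bibitem{LZ} B.~Larose and L.~Z\'adori.
Bounded width problems and algebras.
\emph{Algebra Universalis}, 56:439--466, 2007.

\bibitem{Mit} A.~Mitschke.
Near unanimity identities and congruence distributivity in equational classes.
\emph{Algebra Universalis}, 8:29--32, 1978.

\bibitem{Val} M.~Valeriote.
A subalgebra intersection property for congruence distributive varieties.
\emph{Canad. J. Math.}, 61:451--464, 2009.

\bibitem{ZhukDich} D.~Zhuk.
A proof of the CSP dichotomy conjecture.
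\emph{J. ACM}, 67(5), Article 30, 2020.

\bibitem{ZhukStrong} D.~Zhuk.
Strong subalgebras and the Constraint Satisfaction Problem.
arXiv:2005.00593, 2020.

\end{thebibliography}

\end{document}
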